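\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\bs}{\boldsymbol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\toD}{\rightarrow_{\mathcal D}}
\newcommand{\NR}{\mathcal{N}_{\mathbb{R}}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{assump}{Assumption}

\begin{document}

\title{An elementary large system analysis of the GLRT for detection
with large sensor arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper is concerned with the GLRT that detects a known sequence of
length $N$, received on $M$ sensors through a channel with $L$ paths, in
Gaussian noise of unknown spatial covariance. Hiltunen, Loubaton and
Chevalier used random matrix theory to prove that the test statistic is
asymptotically Gaussian under both hypotheses when $L$ is fixed and
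$M/N \rightarrow c \in (0,1)$. We give a short elementary proof. After a
deterministic change of basis, only $L$ sensors receive the signal, and
each of the others contributes an independent scalar term whose law is
explicit. The proof needs no bound on the channel, and it explains why
the asymptotic mean and variance are additive. The same argument applies
when $L$ grows with $N$, under the null hypothesis and for channels of
rank $o(\sqrt{N})$.
\end{abstract}

\begin{IEEEkeywords}
Multichannel detection, GLRT, large sensor arrays, Wilks' statistic,
central limit theorem
\end{IEEEkeywords}

\section{Introduction}

A receiver equipped with a large array often has to detect a training
sequence whose length $N$ is comparable to the number of sensors $M$.
The classical approximations of the generalized likelihood ratio test
(GLRT) treat $M$ as a constant, and they then predict neither its
threshold nor its power correctly. Hiltunen, Loubaton and Chevalier
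\cite{hlc} found the right approximations. Their main result
\cite[Theorems 1 and 2]{hlc} gives the almost sure behaviour and the
Gaussian fluctuations of the GLRT statistic $\eta_N$ when
$M/N \rightarrow c \in (0,1)$ and the number of paths $L$ is fixed. They
observed that the asymptotic mean and variance under $\mathrm{H}_1$ are
those under $\mathrm{H}_0$ plus those of the classical regime.

The proof in \cite{hlc} is a study of the inverse of a large sample
covariance matrix. It relies on the Marchenko--Pastur theorem, on the
convergence of the extreme eigenvalues, on the central limit theorem for
linear spectral statistics, and on the behaviour of bilinear forms of the
resolvent. It also needs a further central limit theorem, obtained by
regularization, Gaussian integration by parts and the Poincar\'e--Nash
inequality. A lighter method exists for the real-valued analogue of the
problem, which is the multivariate analysis of variance (see \cite{wfu},
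and \cite{himeno} for non-null distributions). There, the distribution
theory of inverse Wishart matrices is used to rewrite the statistic in
terms of two $L \times L$ Wishart matrices. One of them is non-central
with $M$ degrees of freedom, and the two are expanded jointly. Both
methods require $L$ to be fixed, and in both the additive structure
appears only as the outcome of a calculation. \\

In this paper, we prove the additive structure first, as an exact
identity, and deduce the theorems from it. The channel has rank at most
$L$, so that in a suitable basis only $L$ sensors receive the signal. We
connect these sensors first, and then the other ones, one at a time. By
Pythagoras' theorem, each new sensor adds to the statistic an independent
term, which is minus the logarithm of a beta variable. The signal and the
growth of $M$ thus never occur in the same calculation. The former is
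handled by a first order expansion in fixed dimension, and the latter by
expanding $\log(1-x)$. No random matrix is inverted, and neither spectral
asymptotics nor Wishart distribution theory is used. We obtain the
theorems of \cite{hlc} in full, without their assumption that the channel
is bounded. The same identity proves \cite[Theorem 3]{hlc}, where $L$
grows with $N$, which is deduced in \cite{hlc} from the theory of large
$F$--matrices. It also proves the approximation proposed in
\cite[Claim 1]{hlc} when the channel has rank $o(\sqrt{N})$. \\

The ingredients are classical. Under $\mathrm{H}_0$, the representation
of $e^{-\eta_N}$ as a product of beta variables goes back to Wilks
\cite{wilks} (see \cite[Chapter 8]{anderson}). The fact that variables
carrying no additional information contribute an independent central
factor underlies Rao's test \cite{rao} and Roy's step-down procedure
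\cite{roy}. Proposition \ref{prop:split} below is a complex version of
this fact. High-dimensional null distributions have been derived from
exact moments in \cite{jiang-yang,he-et-al}, and from beta products in
\cite{dette}. Our contribution is to show that the factorization, with
the signal sensors placed first, also settles the high-dimensional problem
under $\mathrm{H}_1$. When $L$ grows with $N$, alternatives of fixed rank
are treated by other means in \cite{passemier,he-et-al}, and a Gaussian
limit under $\mathrm{H}_1$ that refines \cite[Claim 1]{hlc} is given in
\cite{hl}. We do not reprove the result of \cite{hl}. \\

Section \ref{sec:presentation} describes the model and establishes the
exact decomposition of $\eta_N$. Section \ref{sec:standard} deals with
the $L$ sensors that receive the signal. The theorems are stated in
section \ref{sec:main}, where those for fixed $L$ are also proved, with
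the help of one short lemma placed in Appendix \ref{app:technical}.
Section \ref{sec:conclusion} is a conclusion, and Appendix
\ref{app:proofs} contains the proofs for growing $L$. For numerical
experiments on the approximations, we refer to \cite{hlc}. \\

{\bf General notations.}
We write ${\bf A}^*$ for the conjugate transpose of ${\bf A}$, and
$\|{\bf A}\|$ for its Euclidean (Frobenius) norm. Elements of
$\mathbb{C}^N$ are row vectors, and $({\bf e}_k)$ is the canonical basis.
A random vector is \emph{standard Gaussian} if its entries are
independent circular $\mathcal{N}_{\mathbb{C}}(0,1)$ variables, a
property that is preserved by unitary changes of basis. In dimension $n$,
its squared norm has the $\mathrm{Gamma}(n)$ distribution. If
$a \sim \mathrm{Gamma}(L)$ and $b \sim \mathrm{Gamma}(n)$ are
independent, then $b/(a+b)$ has the beta density
$x^{n-1}(1-x)^{L-1}/B(n,L)$ on $(0,1)$. Convergence in distribution is
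written $\toD$, and $o_P$, $\mathcal{O}_P$ have their usual meaning. The
letter $C$ stands for constants that do not depend on $N$.

\section{Presentation of the problem.}
\label{sec:presentation}

The observation is the $M \times N$ matrix
\begin{equation}
{\bf Y} = {\bf H}{\bf S} + {\bf V}, \qquad N > M+L .
\end{equation}
The known $L \times N$ matrix ${\bf S}$ has rank $L$, the $M \times L$
channel ${\bf H}$ is deterministic, and the columns of ${\bf V}$ are
independent $\mathcal{N}_{\mathbb{C}}(0,{\bf R})$ vectors with
${\bf R} > 0$. Hypothesis $\mathrm{H}_0$ is ${\bf H} = 0$, while
${\bf H}$ is arbitrary under $\mathrm{H}_1$. For unknown ${\bf H}$ and
${\bf R}$, the logarithm of the generalized likelihood ratio, divided by
$N$, is \cite[Section II]{hlc}
\begin{equation}
\label{eq:eta}
\eta_N = \log\det({\bf Y}{\bf Y}^*) - \log\det({\bf Y}{\bs\Pi}{\bf Y}^*),
\end{equation}
where ${\bs\Pi} = {\bf I} - {\bf S}^*({\bf S}{\bf S}^*)^{-1}{\bf S}$.

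Put ${\bf G} = {\bf R}^{-1/2}{\bf H}({\bf S}{\bf S}^*/N)^{1/2}$. Let
$\lambda_1 \geq \dots \geq \lambda_L$ be the eigenvalues of
${\bf G}^*{\bf G}$, and let $\lambda_k = 0$ for $k > L$. We define
\begin{align}
\mu_1 &= \log\det({\bf I} + {\bf G}^*{\bf G})
       = \sum_{l=1}^L \log(1+\lambda_l), \\
\label{eq:kappa}
\kappa_1 &= \Tr\left[{\bf I} - ({\bf I} + {\bf G}^*{\bf G})^{-2}\right]
       = \sum_{l=1}^L \frac{2\lambda_l + \lambda_l^2}{(1+\lambda_l)^2}.
\end{align}
With the normalization ${\bf R} = \sigma^2{\bf I}$,
${\bf S}{\bf S}^*/N = {\bf I}$ of \cite{hlc}, we have
${\bf G}^*{\bf G} = {\bf H}^*{\bf H}/\sigma^2$. All these quantities may
depend on $N$ in an arbitrary way. Nothing is assumed about the joint law
of the observations for different values of $N$. \\

We first concentrate the signal on a few sensors. Let
${\bf G} = {\bf A}{\bf D}{\bf B}^*$ be a singular value decomposition,
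with ${\bf A}$ and ${\bf B}$ unitary. The $L$ rows of
${\bf B}^*({\bf S}{\bf S}^*)^{-1/2}{\bf S}$ are orthonormal, so they are
the first rows of some $N \times N$ unitary matrix ${\bs\Theta}$. Replace
${\bf Y}$ by ${\bf A}^*{\bf R}^{-1/2}{\bf Y}{\bs\Theta}^*$, and
${\bs\Pi}$ by
${\bs\Theta}{\bs\Pi}{\bs\Theta}^* = \mathrm{diag}({\bf 0}_L,{\bf I}_{N-L})$.
Both determinants in (\ref{eq:eta}) are divided by $\det{\bf R}$, and
$\eta_N$ is unchanged. The rows of the new observation matrix are
\begin{equation}
\label{eq:rows}
{\bf y}_k = \sqrt{N\lambda_k}\,{\bf e}_k + {\bf v}_k,
\qquad k = 1,\dots,M,
\end{equation}
where the ${\bf v}_k = (v_{k,1},\dots,v_{k,N})$ are independent standard
Gaussian vectors. Let ${\bf u}_k = (v_{k,L+1},\dots,v_{k,N})$, which is
${\bf y}_k$ without its first $L$ entries. Denote by ${\bf Y}_k$ and
${\bf U}_k$ the matrices with rows ${\bf y}_1,\dots,{\bf y}_k$ and
${\bf u}_1,\dots,{\bf u}_k$ respectively. The statistic of the first $k$
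sensors is
\begin{equation}
\eta_N^{(k)} = \log\det({\bf Y}_k{\bf Y}_k^*)
             - \log\det({\bf U}_k{\bf U}_k^*),
\end{equation}
so that $\eta_N^{(0)} = 0$ and $\eta_N^{(M)} = \eta_N$.

\begin{proposition}
\label{prop:split}
Let $\mathrm{Rank}({\bf H}) \leq r \leq M$. Then
\begin{equation}
\label{eq:split}
\eta_N = \eta_N^{(r)} + \xi_N^{(r)},
\end{equation}
where $\xi_N^{(r)}$ is independent of $({\bf v}_1,\dots,{\bf v}_r)$.
Moreover, with $w_{k,j} = 1/(N+1-k-j)$, we have
\begin{equation}
\label{eq:mgf}
\E\, e^{z\xi_N^{(r)}}
 = \prod_{k=r+1}^{M}\prod_{j=1}^{L}\frac{1}{1 - z\,w_{k,j}}
\end{equation}
for every real $z < N+1-M-L$.
\end{proposition}

{\bf Proof.}
Fix $k > r$, and consider the subspaces
\[
E = \mathrm{span}({\bf y}_1,\dots,{\bf y}_{k-1}), \quad
F = E + \mathrm{span}({\bf e}_1,\dots,{\bf e}_L).
\]
The ${\bf u}_i$ are almost surely linearly independent, so $E$ and $F$
have dimensions $k-1$ and $k-1+L$. The distance from ${\bf y}_k$ to $F$
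is the distance from ${\bf u}_k$ to the span of
${\bf u}_1,\dots,{\bf u}_{k-1}$. Appending a vector to a family multiplies
the Gram determinant by the squared distance from this vector to the span
of the family. Hence
\begin{equation}
\label{eq:increment}
\eta_N^{(k)} - \eta_N^{(k-1)}
 = \log\frac{\mathrm{dist}^2({\bf y}_k,E)}{\mathrm{dist}^2({\bf y}_k,F)}
 = \log\frac{a+b}{b},
\end{equation}
where $a$ and $b$ are the squared norms of the projections of ${\bf y}_k$
on $F \cap E^{\perp}$ and on $F^{\perp}$. These two subspaces are
orthogonal, of dimensions $L$ and $n = N+1-k-L$.

Since $k > r$, we have ${\bf y}_k = {\bf v}_k$. Conditionally on
${\bf v}_1,\dots,{\bf v}_{k-1}$, the variables $a$ and $b$ are therefore
independent, with laws $\mathrm{Gamma}(L)$ and $\mathrm{Gamma}(n)$. These
laws do not involve the conditioning. The increment (\ref{eq:increment}),
which is a function of ${\bf v}_1,\dots,{\bf v}_k$, is thus independent
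of $({\bf v}_1,\dots,{\bf v}_{k-1})$. It follows that
$({\bf v}_1,\dots,{\bf v}_r)$ and the increments of indices
$r+1,\dots,M$ are mutually independent. The sum of these increments is
$\xi_N^{(r)}$, and (\ref{eq:mgf}) follows from
\[
\E\Big(\frac{b}{a+b}\Big)^{-z} = \frac{B(n-z,L)}{B(n,L)}
 = \prod_{i=0}^{L-1}\frac{n+i}{n+i-z},
\]
because $n+i = 1/w_{k,L-i}$. \hfill$\blacksquare$

\section{Standard asymptotic analysis of $\eta_N^{(L)}$.}
\label{sec:standard}

Suppose that $L$ is fixed and $M \geq L$. Then $\eta_N^{(L)}$ does not
involve $M$, and its study belongs to the classical regime. The result is
well known (see \cite[Section III-B]{hlc}). We prove it here, in a form
that is uniform in the channel. For $l = 1,\dots,L$, let
\[
\alpha_l = \sqrt{2}\,\mathrm{Re}\,v_{l,l}, \qquad
\beta_l = (\|{\bf u}_l\|^2 - N)/\sqrt{N}.
\]
These $2L$ variables are independent. Each $\alpha_l$ is $\NR(0,1)$, and
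$\beta_l \toD \NR(0,1)$ by the ordinary central limit theorem.

\begin{proposition}
\label{prop:standard}
When $N \rightarrow +\infty$ with $L$ fixed,
$\eta_N^{(L)} - \mu_1 \rightarrow 0$ almost surely, and
\begin{equation}
\label{eq:standard}
\sqrt{N}\big(\eta_N^{(L)} - \mu_1\big)
 = \sum_{l=1}^{L}
   \frac{\sqrt{2\lambda_l}\,\alpha_l - \lambda_l\beta_l}{1+\lambda_l}
   + o_P(1).
\end{equation}
\end{proposition}

{\bf Proof.}
Let ${\bs\Lambda} = \mathrm{diag}(\lambda_1,\dots,\lambda_L)$,
${\bf K} = ({\bf I}+{\bs\Lambda})^{-1/2}$, and
\[
{\bs\Delta} = \frac{{\bf U}_L{\bf U}_L^*}{N} - {\bf I}, \qquad
{\bs\Delta}' = {\bf K}\,\frac{{\bf Y}_L{\bf Y}_L^*}{N}\,{\bf K} - {\bf I}.
\]
By definition,
\begin{equation}
\label{eq:two-logdets}
\eta_N^{(L)} - \mu_1
 = \log\det({\bf I}+{\bs\Delta}') - \log\det({\bf I}+{\bs\Delta}).
\end{equation}
With ${\bf Z} = (v_{k,l})_{k,l \leq L}$, we have
${\bf Y}_L = (\sqrt{N}{\bs\Lambda}^{1/2} + {\bf Z},\,{\bf U}_L)$, and so
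\begin{equation}
\label{eq:delta-prime}
{\bs\Delta}' = {\bf K}\Big({\bs\Delta}
 + \frac{{\bs\Lambda}^{1/2}{\bf Z}^* + {\bf Z}{\bs\Lambda}^{1/2}}{\sqrt{N}}
 + \frac{{\bf Z}{\bf Z}^*}{N}\Big){\bf K}.
\end{equation}
Each entry of $N{\bs\Delta} + L{\bf I}$ is a sum of $N-L$ i.i.d.\
centered variables with a finite fourth moment. Hence
$\E\|{\bs\Delta}\|^4 = \mathcal{O}(N^{-2})$. The diagonal matrices
${\bf K}$ and ${\bf K}{\bs\Lambda}^{1/2}$ have entries in $[0,1]$, so
(\ref{eq:delta-prime}) gives $\E\|{\bs\Delta}'\|^4 = \mathcal{O}(N^{-2})$
as well. By the Borel--Cantelli lemma, ${\bs\Delta}$ and ${\bs\Delta}'$
tend to $0$ almost surely, and so does (\ref{eq:two-logdets}).

Since $|\log(1+x) - x| \leq x^2$ for $|x| \leq 1/2$, every Hermitian
matrix ${\bf X}$ with $\|{\bf X}\| \leq 1/2$ satisfies
\begin{equation}
\label{eq:logdet}
|\log\det({\bf I}+{\bf X}) - \Tr\,{\bf X}| \leq \|{\bf X}\|^2 .
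\end{equation}
Thus (\ref{eq:two-logdets}) equals
$\Tr({\bs\Delta}' - {\bs\Delta}) + \mathcal{O}_P(1/N)$. Finally,
$\sqrt{N}{\bs\Delta}_{l,l} = \beta_l$, while (\ref{eq:delta-prime}) gives
\[
\sqrt{N}{\bs\Delta}'_{l,l}
 = \frac{\beta_l + \sqrt{2\lambda_l}\,\alpha_l}{1+\lambda_l} + o_P(1).
\]
Subtracting and summing over $l$ yields (\ref{eq:standard}).
\hfill$\blacksquare$

\section{Main results.}
\label{sec:main}

We set $c_N = M/N$ and $d_N = L/N$. By (\ref{eq:mgf}), the mean and the
variance of $\xi_N^{(r)}$ are
\begin{equation}
m_r = \sum_{k=r+1}^{M}\sum_{j=1}^{L} w_{k,j}, \qquad
s_r^2 = \sum_{k=r+1}^{M}\sum_{j=1}^{L} w_{k,j}^2 .
\end{equation}
Taking logarithms in (\ref{eq:mgf}) shows that $\xi_N^{(r)}$ is
asymptotically Gaussian (Lemma \ref{le:clt} in Appendix
\ref{app:technical}). It remains to evaluate these two sums.

\subsection{Behaviour of $\eta_N$ for a fixed number of paths.}

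\begin{assump}
\label{as:fixed}
$L$ is fixed, $N \rightarrow +\infty$, and $c_N \rightarrow c \in (0,1)$.
\end{assump}

\subsubsection{Hypothesis $\mathrm{H}_0$}
The first statement is \cite[Theorem 1]{hlc}.

\begin{theorem}
\label{th:H0}
Let $\mu_0 = L\log\frac{1}{1-c_N}$ and $\kappa_0 = \frac{Lc_N}{1-c_N}$.
Under Assumption \ref{as:fixed} and hypothesis $\mathrm{H}_0$,
$\eta_N - \mu_0 \rightarrow 0$ almost surely, and
\begin{equation}
\sqrt{N/\kappa_0}\;(\eta_N - \mu_0) \toD \NR(0,1).
\end{equation}
\end{theorem}

{\bf Proof.}
We show that, under either hypothesis and for any fixed
$r \geq \mathrm{Rank}({\bf H})$,
\begin{align}
\label{eq:xi-as}
\xi_N^{(r)} - \mu_0 &\rightarrow 0 \quad a.s., \\
\label{eq:xi-clt}
\sqrt{N/\kappa_0}\;\big(\xi_N^{(r)} - \mu_0\big) &\toD \NR(0,1).
\end{align}
The theorem is the case $r = 0$.

For each $j$, as $k$ varies, $1/w_{k,j}$ runs through the integers from
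$N-M+1-j$ to $N-r-j$. These bounds are $N-M+\mathcal{O}(1)$ and
$N+\mathcal{O}(1)$. Comparing the sums with the integrals of $1/x$ and
$1/x^2$ over $[N-M,N]$, we get
\[
m_r = \mu_0 + \mathcal{O}(N^{-1}), \qquad
s_r^2 = \kappa_0/N + \mathcal{O}(N^{-2}).
\]
Lemma \ref{le:clt} now gives (\ref{eq:xi-clt}). The same lemma with
$t = \pm 1$ and Markov's inequality give, for $\epsilon > 0$ and $N$
large,
\[
\mathbb{P}\big(|\xi_N^{(r)} - m_r| > \epsilon\big)
 \leq C e^{-\epsilon/s_r}.
\]
As $s_r = \mathcal{O}(N^{-1/2})$, this bound is summable over $N$, which
proves (\ref{eq:xi-as}). \hfill$\blacksquare$ \\

\subsubsection{Hypothesis $\mathrm{H}_1$}
The next statement is \cite[Theorem 2]{hlc}, extended to channels that
need not be bounded.

\begin{theorem}
\label{th:H1}
Under Assumption \ref{as:fixed}, for every sequence of channels,
\begin{equation}
\label{eq:H1-as}
\eta_N - \mu_0 - \mu_1 \rightarrow 0 \quad a.s.
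\end{equation}
and
\begin{equation}
\label{eq:H1-clt}
\frac{\sqrt{N}}{\sqrt{\kappa_0+\kappa_1}}\,(\eta_N - \mu_0 - \mu_1)
 \toD \NR(0,1).
\end{equation}
\end{theorem}

{\bf Proof.}
For $N$ large we have $M > L$, and we use (\ref{eq:split}) with $r = L$.

\underline{First step: proof of (\ref{eq:H1-as}).}
Add (\ref{eq:xi-as}) to the first assertion of Proposition
\ref{prop:standard}.

\underline{Second step: proof of (\ref{eq:H1-clt}).}
Let $\gamma$ be the left hand side of (\ref{eq:xi-clt}). By Proposition
\ref{prop:split}, the entries of
\[
{\bf x}_N = (\alpha_1,\dots,\alpha_L,\beta_1,\dots,\beta_L,\gamma)
\]
are independent. Each converges in distribution to $\NR(0,1)$, so
${\bf x}_N \toD \NR(0,{\bf I}_{2L+1})$. By (\ref{eq:kappa}), the squares
of the $2L$ coefficients in (\ref{eq:standard}) add up to $\kappa_1$.
Since $\kappa_0$ stays away from $0$, the left hand side of
(\ref{eq:H1-clt}) equals $\langle{\bf a}_N,{\bf x}_N\rangle + o_P(1)$ for
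a deterministic unit vector ${\bf a}_N \in \mathbb{R}^{2L+1}$. Every
subsequence has a further subsequence along which ${\bf a}_N$ converges,
and along it $\langle{\bf a}_N,{\bf x}_N\rangle \toD \NR(0,1)$. This
proves (\ref{eq:H1-clt}). \hfill$\blacksquare$

\begin{remark}
The additive structure noticed in \cite[Remark 1]{hlc} comes from
(\ref{eq:split}), which holds for finite $M$ and $N$. The $L$ sensors
that receive the signal produce the classical mean $\mu_1$ and variance
$\kappa_1/N$. Independently, the other $M-L$ sensors produce $\mu_0$ and
$\kappa_0/N$, and the law of their contribution is the same under both
hypotheses.
\end{remark}

\subsection{Behaviour of $\eta_N$ for a growing number of paths.}

Proposition \ref{prop:split} puts no restriction on $L$, so it also
applies in the second regime of \cite{hlc}.

\begin{assump}
\label{as:growing}
$L,M,N \rightarrow +\infty$, $c_N \rightarrow c$ and
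$d_N \rightarrow d$, with $0 < c+d < 1$.
\end{assump}

The relevant mean and variance are now
\begin{align}
\tilde\eta_N &= N\big[(1-c_N-d_N)\log(1-c_N-d_N) \nonumber\\
 &\qquad\quad - (1-c_N)\log(1-c_N) \nonumber\\
 &\qquad\quad - (1-d_N)\log(1-d_N)\big], \\
\label{eq:delta-tilde}
\tilde\delta_N &= \log\frac{(1-c_N)(1-d_N)}{1-c_N-d_N}.
\end{align}

\subsubsection{Hypothesis $\mathrm{H}_0$}
We recover \cite[Theorem 3]{hlc}.

\begin{theorem}
\label{th:H0-growing}
Under Assumption \ref{as:growing} and hypothesis $\mathrm{H}_0$,
$\E(\eta_N) = \tilde\eta_N + \mathcal{O}(1/N)$ and
\begin{equation}
\tilde\delta_N^{-1/2}\,(\eta_N - \tilde\eta_N) \toD \NR(0,1).
\end{equation}
\end{theorem}

{\bf Outline of the proof.}
The sums $m_0$ and $s_0^2$ are midpoint approximations of two integrals,
whose values are $\tilde\eta_N$ and $\tilde\delta_N$. The details are in
Appendix \ref{app:proofs}.

\begin{remark}
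In \cite{hlc}, the variance is written
$-\log\big(2\sqrt{a_N^2-b_N^2}\,/\,(a_N+\sqrt{a_N^2-b_N^2})\big)$. With
$p = (1-c_N)(1-d_N)$ and $q = c_Nd_N$, the coefficients defined there are
$a_N = (p+q)/(1-d_N)^2$ and $b_N = 2\sqrt{pq}/(1-d_N)^2$. That expression
is therefore $\log(p/(p-q))$, which is (\ref{eq:delta-tilde}).
\end{remark}

\subsubsection{Hypothesis $\mathrm{H}_1$}
For channels of moderate rank, the heuristic approximation of
\cite[Claim 1]{hlc} is asymptotically exact.

\begin{theorem}
\label{th:H1-growing}
Suppose that Assumption \ref{as:growing} holds with $c,d > 0$, and that
$\mathrm{Rank}({\bf H}) = o(\sqrt{N})$. Then
\begin{equation}
\frac{\eta_N - \tilde\eta_N - \mu_1}{(\tilde\delta_N + \kappa_1/N)^{1/2}}
 \toD \NR(0,1).
\end{equation}
\end{theorem}

{\bf Outline of the proof.}
We use (\ref{eq:split}) with $r = \mathrm{Rank}({\bf H})$. The term
$\eta_N^{(r)}$ is then deterministic up to $o_P(1)$, and Lemma
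\ref{le:clt} applies to $\xi_N^{(r)}$. The details are in Appendix
\ref{app:proofs}.

\section{Conclusion.}
\label{sec:conclusion}

The GLRT statistic of a large array is exactly the statistic of the few
sensors that receive the signal, plus an independent sum of scalar
variables with explicit laws. For a fixed number of paths, this reduces
the theorems of \cite{hlc} to a first order expansion in fixed dimension
and to the evaluation of two elementary sums. For a growing number of
paths, the same decomposition covers the null hypothesis and channels of
rank $o(\sqrt{N})$. It remains valid when the rank is proportional to
$N$, but its first term is then high-dimensional, and we have not
analyzed that case.

\appendices

\section{A useful technical result.}
\label{app:technical}

\begin{lemma}
\label{le:clt}
Let $r \geq \mathrm{Rank}({\bf H})$. Suppose that
$\limsup\,(c_N+d_N) < 1$ and $L(M-r) \rightarrow +\infty$, where $L$ and
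$r$ may depend on $N$. Then $T_N = (\xi_N^{(r)} - m_r)/s_r$ satisfies
$\E\,e^{tT_N} \rightarrow e^{t^2/2}$ for every real $t$, and
$T_N \toD \NR(0,1)$.
\end{lemma}

{\bf Proof.}
The $L(M-r)$ weights $w_{k,j}$ lie in $[1/N,C/N]$. Therefore
$\epsilon_N = \max_{k,j} w_{k,j}/s_r \leq C/\sqrt{L(M-r)}$ tends to $0$.
For $|x| \leq 1/2$,
\[
\big|-\log(1-x) - x - x^2/2\big| \leq |x|^3 .
\]
For $N$ large, we apply this inequality to $x = t\,w_{k,j}/s_r$ and sum
over $k$ and $j$. By (\ref{eq:mgf}), we obtain
\[
\big|\log\E\,e^{tT_N} - t^2/2\big| \leq |t|^3\epsilon_N \rightarrow 0 .
\]
The last assertion follows because pointwise convergence of moment
generating functions on $\mathbb{R}$ implies convergence in distribution
\cite{curtiss}. \hfill$\blacksquare$

\section{Proofs of Theorems \ref{th:H0-growing} and \ref{th:H1-growing}}
\label{app:proofs}

{\bf Proof of Theorem \ref{th:H0-growing}.}
Here $\eta_N = \xi_N^{(0)}$, so $\E(\eta_N) = m_0$. Let
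$f(x,y) = 1/(N-x-y)$ on $[0,M]\times[0,L]$. Direct integration over this
rectangle gives $\iint f = \tilde\eta_N$ and
$\iint f^2 = \tilde\delta_N$. The weight $w_{k,j}$ is the value of $f$ at
the center of the square $[k-1,k]\times[j-1,j]$. The second derivatives
of $f$ and $f^2$ are uniformly $\mathcal{O}(N^{-3})$ and
$\mathcal{O}(N^{-4})$ respectively. The midpoint rule thus yields
\begin{equation}
\label{eq:midpoint}
m_0 = \tilde\eta_N + \mathcal{O}\Big(\frac{ML}{N^3}\Big), \quad
s_0^2 = \tilde\delta_N + \mathcal{O}\Big(\frac{ML}{N^4}\Big).
\end{equation}
The first estimate proves the assertion on the mean. Since
$s_0^2 \geq ML/N^2$, we also have
$(m_0 - \tilde\eta_N)/s_0 \rightarrow 0$ and
$\tilde\delta_N/s_0^2 \rightarrow 1$. Lemma \ref{le:clt} completes the
proof. \hfill$\blacksquare$ \\

{\bf Proof of Theorem \ref{th:H1-growing}.}
Let $r = \mathrm{Rank}({\bf H})$. By Theorem \ref{th:H0-growing}, we may
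assume $r \geq 1$. Define ${\bs\Lambda}$, ${\bf K}$ and ${\bf Z}$ as in
section \ref{sec:standard}, but with size $r \times r$, and let
${\bf V}_r$ have rows ${\bf v}_1,\dots,{\bf v}_r$. Put
${\bs\Delta} = {\bf U}_r{\bf U}_r^*/(N-L) - {\bf I}$ and
\begin{align*}
{\bs\Delta}' &= {\bf K}\,\frac{{\bf Y}_r{\bf Y}_r^*}{N}\,{\bf K} - {\bf I} \\
 &= {\bf K}\Big(\frac{{\bf V}_r{\bf V}_r^*}{N} - {\bf I}
 + \frac{{\bs\Lambda}^{1/2}{\bf Z}^* + {\bf Z}{\bs\Lambda}^{1/2}}{\sqrt{N}}
 \Big){\bf K}.
\end{align*}
If ${\bf X}$ is either of these matrices, each entry of ${\bf X}$ has
second moment at most $C/N$. Hence $\E\|{\bf X}\|^2$ and
$\E|\Tr\,{\bf X}|^2$ are at most $Cr^2/N$, which tends to $0$. By
(\ref{eq:logdet}), $\log\det({\bf I}+{\bf X}) = o_P(1)$, and therefore
\begin{equation}
\label{eq:signal-growing}
\eta_N^{(r)} = \mu_1 - r\log(1-d_N) + o_P(1).
\end{equation}
Uniformly in $k \leq r$ and $j \leq L$, we have
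$w_{k,j} = 1/(N-j) + \mathcal{O}(r/N^2)$, so that
$\sum_j w_{k,j} = -\log(1-d_N) + \mathcal{O}(r/N)$. Removing the terms
with $k \leq r$ from (\ref{eq:midpoint}) gives
\[
m_r = \tilde\eta_N + r\log(1-d_N) + o(1), \quad
s_r^2 = \tilde\delta_N + o(1).
\]
Together with (\ref{eq:split}) and (\ref{eq:signal-growing}), this shows
that
\[
\eta_N - \tilde\eta_N - \mu_1 = \xi_N^{(r)} - m_r + o_P(1).
\]
As $c,d > 0$, the sequence $\tilde\delta_N$ has a positive limit, while
$\kappa_1/N \leq r/N \rightarrow 0$. The theorem now follows from Lemma
\ref{le:clt}. \hfill$\blacksquare$

\end{document}
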